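\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\dvec}{\boldsymbol{d}}
\newcommand{\dmax}{d_{\mathrm{max}}}
\newcommand{\OO}{\widetilde{O}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title{A short proof of the formulae for\\ loopy graphs with given degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $D\in\{1,2\}$, let $G_D(\dvec)$ count the symmetric 0-1 matrices with
row sum vector~$\dvec$, where a diagonal entry counts $D$ times towards its
row sum. Greenhill and McKay derived asymptotic formulae for $G_D(\dvec)$,
in a dense range and in a sparse range, from the known formulae for
matrices with zero diagonal. We give a shorter and more elementary
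derivation, with the same hypotheses and the same error terms. In the dense
range, the sum over diagonals of given trace is evaluated by exchanging two
coordinates. In the sparse range, the sum over all diagonals is reduced to a
Gaussian integral in one variable.
\end{abstract}

\section{Introduction}\label{s:intro}

Given nonnegative integers $\dvec=(d_1,\ldots,d_n)$ and $D\in\{1,2\}$, write
$G_D(\dvec)$ for the number of symmetric 0-1 matrices $(a_{jk})$ of order $n$
that satisfy
\[
   Da_{jj}+\sum_{k\ne j}a_{jk}=d_j\qquad(1\le j\le n).
\]
Thus $G_1$ counts matrices by their ordinary row sums, and $G_2$ counts
graphs by their degrees when each vertex may carry one loop.
Let $G_D(\dvec,\ell)$ count those matrices whose trace is~$\ell$, and let
$G(\dvec)=G_D(\dvec,0)$ be the number of simple graphs with degrees~$\dvec$.

With $[x]_k=x(x-1)\cdots(x-k+1)$, the parameters that we need are
\begin{align*}
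  S&=\sum_{j=1}^n d_j, & d&=\frac Sn, & \lambda&=\frac d{n-1},\\
  \dmax&=\max_j d_j, & R&=\sum_{j=1}^n(d_j-d)^2, &
  S_k&=\sum_{j=1}^n[d_j]_k\quad(k=2,3).
\end{align*}
Limits are taken as $n\to\infty$ in the dense range and as $S\to\infty$ in
the sparse range. In the dense range, $\OO(f)$ abbreviates $O(fn^{c\eps})$
for some absolute constant~$c$. A quantity is $\Omega(f)$ if it is eventually
at least a positive constant times~$f$.

\medskip
Bender and Canfield~\cite{BC} estimated $G_1(\dvec)$ for bounded degrees.
Greenhill and McKay~\cite{GM} estimated both $G_1(\dvec)$ and $G_2(\dvec)$
in a dense range and a sparse range, and it is their two enumeration
theorems that we reprove. They later recovered the sparse formula for $G_2$
from a theorem on multigraphs, whose proof uses fifteen types of
switching~\cite{GMmulti}. We know of no other proof of the remaining cases.

Like~\cite{GM}, we sum over the set $W$ of positions of the nonzero diagonal
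entries. If $\dvec^W$ is obtained from $\dvec$ by subtracting $D$ from each
entry indexed by~$W$, then
\begin{equation}\label{start}
   G_D(\dvec,\ell)=\sum_{\abs W=\ell}G(\dvec^W),
\end{equation}
where $G$ vanishes on vectors with a negative entry or an odd sum.
We quote only two results, namely the two estimates for simple graphs from
which~\cite{GM} also starts. The first is due to McKay and
Wormald~\cite[Theorem~5.2]{MWsparse}. Put
\[
  \Phi(\dvec)=-\frac{S_2}{2S}-\frac{S_2^2}{4S^2}-\frac{S_2^2S_3}{2S^4}
     +\frac{S_2^4}{4S^5}+\frac{S_3^2}{6S^3}.
\]

\begin{thm}[\cite{MWsparse}]\label{sparsenum}
Uniformly as $S\to\infty$ through even values with $1\le\dmax=o(S^{1/3})$,
\[
  G(\dvec)=\frac{S!}{(S/2)!\,2^{S/2}\prod_{j=1}^n d_j!}\,
     \exp\bigl(\Phi(\dvec)+O(\dmax^3/S)\bigr).
\]
\end{thm}

The second is the dense formula of McKay and Wormald~\cite{MWreg}, with the
error term found by McKay~\cite{ranx}.

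\begin{thm}[\cite{ranx}]\label{densenum}
For any constants $a,b>0$ with $a+b<\frac12$ there is
$\eps_0=\eps_0(a,b)>0$ with this property. If $S$ is even,
$\max_j\abs{d_j-d}=O(n^{1/2+\eps_0})$, and
$\min\{d,n-d-1\}\ge n/(3a\log n)$ for all large~$n$, then
\[
  G(\dvec)=\sqrt2\,\bigl(\lambda^\lambda(1-\lambda)^{1-\lambda}\bigr)^{\binom n2}
   \exp\biggl(\frac14-\frac{R^2}{4\lambda^2(1-\lambda)^2n^4}+O(n^{-b})\biggr)
   \prod_{j=1}^n\binom{n-1}{d_j}.
\]
\end{thm}

Some abbreviations let us state the dense theorem for both values of $D$ at
once. For real $\ell\in[0,n]$, set
\begin{gather*}
  M=n+D-1,\qquad \mu=\frac dM,\qquad v=\mu(1-\mu),\qquad p=\frac\ell n,\\
  \rho=\frac R{vn^2},\qquad \xi=\frac{p(1-p)}v,\qquad \zeta=\frac{(p-\mu)^2}v,
\end{gather*}
and define
\begin{align*}
  Q_1(\ell)&=\frac14+\frac\zeta4-\frac{\rho\zeta}2-\frac{\rho^2}4,\\
  Q_2(\ell)&=\frac14-\xi-\frac{\rho^2}4+\rho
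      +\frac{(1-2\mu)(p-\mu)\rho}v-2\rho\zeta .
\end{align*}
These agree term by term with the functions $Q_D(\dvec,\ell)$ of~\cite{GM}.
Finally, let
\[
  A=\sqrt2\,\bigl(\mu^\mu(1-\mu)^{1-\mu}\bigr)^{nM/2}\prod_{j=1}^n\binom M{d_j},
  \qquad
  \bar\ell=\frac{n\mu^{D/2}}{\mu^{D/2}+(1-\mu)^{D/2}}.
\]

\begin{thm}[{\cite[Theorem~1.4]{GM}}]\label{densetheorem}
For any constants $a,b>0$ with $a+b<\frac12$ there is $\eps=\eps(a,b)>0$
with this property. Assume that $\max_j\abs{d_j-d}=O(n^{1/2+\eps})$ and that
$\min\{d,n-d\}\ge n/(3a\log n)$ for all large~$n$. Then, uniformly over
$\ell\in\{0,\ldots,n\}$ with $S-D\ell$ even,
\begin{equation}\label{denseell}
  G_D(\dvec,\ell)=A\binom n\ell\mu^{D\ell/2}(1-\mu)^{D(n-\ell)/2}
     \exp\bigl(Q_D(\ell)+O(n^{-b})\bigr).
\end{equation}
Moreover, if $D=1$, or if $D=2$ and $S$ is even, then
\begin{equation}\label{densetotal}
  G_D(\dvec)=\frac{DA}2\,\bigl(\mu^{D/2}+(1-\mu)^{D/2}\bigr)^n
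     \exp\bigl(Q_D(\bar\ell)+O(n^{-b})\bigr).
\end{equation}
\end{thm}

The sparse theorem reads as follows.

\begin{thm}[{\cite[Theorem~1.5]{GM}}]\label{sparsetheorem}
Uniformly as $S\to\infty$ with $1\le\dmax=o(S^{1/3})$,
\begin{align*}
  G_1(\dvec)=\frac{(S/e)^{S/2}}{\sqrt2\,\prod_{j=1}^n d_j!}\,
   \exp\biggl(&\Phi(\dvec)+\sqrt S-\frac14-\frac{S_2}{2S}\\
   &+\frac7{24S^{1/2}}+\frac{S_2}{S^{3/2}}+\frac{S_3}{3S^{3/2}}
    +\frac{S_2^2}{2S^{5/2}}+O\biggl(\frac{\dmax^3}S\biggr)\biggr),
\end{align*}
and, when $S$ is even,
\[
  G_2(\dvec)=\frac{\sqrt2\,(S/e)^{S/2}}{\prod_{j=1}^n d_j!}\,
   \exp\biggl(\Phi(\dvec)+\frac{S_2}S+O\biggl(\frac{\dmax^3}S\biggr)\biggr).
\]
\end{thm}

Besides~\eqref{start}, we keep two ideas from~\cite{GM}. One is to
approximate the summand by a product over~$W$, apart from a factor depending
only on~$\abs W$. The other is to discard large sets $W$ in the sparse range
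by counting pairings. The simplification lies in how the sums are evaluated.

In the dense range one needs the exponential moment of a sum over a random
$\ell$-set. In~\cite{GM} it is found separately in three ranges of~$\ell$, by
a contour integral, an expansion in moments and a symmetry. General estimates
of this kind were later proved with martingales by Greenhill, Isaev and
McKay~\cite{GIM}. Lemma~\ref{subsets} treats every $\ell$ in a few lines.
Its proof differentiates a moment generating function and then applies a
transposition, a device familiar from Chatterjee's work on exchangeable
pairs~\cite{Chatterjee}.

In the sparse range, \cite{GM} expands the number of pairings by Stirling's
formula and averages over a Poisson binomial distribution. This calls for
tail bounds, moments up to the fourth, and a lemma on parity. We instead keep
the number of pairings exact and write it as a moment of a normal variable.
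The sum over $W$ then factorizes under one integral sign, and the parity
condition is automatic. Counting matchings by Gaussian integrals is
classical; see Godsil~\cite{Godsil}, and see~\cite{EH,Panafieu} for integrals
that count regular graphs of fixed degree.

Section~\ref{s:dense} proves Theorem~\ref{densetheorem} and
Section~\ref{s:sparse} proves Theorem~\ref{sparsetheorem}. The further
results of~\cite{GM} on the distribution of the trace are neither used nor
reproved.

\section{The dense case}\label{s:dense}

\subsection{A lemma on random subsets}

\begin{lemma}\label{subsets}
Let $n\ge2$, let the real numbers $\beta_1,\ldots,\beta_n$ have
mean~$\bar\beta$, and put $B=\max_{j,k}\abs{\beta_j-\beta_k}$.
Let $W$ be a uniformly random $\ell$-subset of $\{1,\ldots,n\}$ and let
$X=c+\sum_{j\in W}\beta_j$, where $c$ does not depend on~$W$.
Then, for some $\theta\in[e^{-2B},e^{2B}]$,
\[
  \log\E e^X=\E X+\theta\,\frac{\ell(n-\ell)}{2n(n-1)}
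     \sum_{j=1}^n(\beta_j-\bar\beta)^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $0<\ell<n$ and $c=\bar\beta=0$. Then $\E X=0$ and
\begin{equation}\label{pairs}
  nX=\sum_{j\in W,\ k\notin W}(\beta_j-\beta_k).
\end{equation}
Fix $t\in[0,1]$ and give each $\ell$-set a probability proportional
to~$e^{tX}$. For $j\ne k$, let $\pi_{jk}$ be the resulting probability that
$j\in W$ and $k\notin W$.

Applying a transposition to $W$ changes $X$ by at most~$B$, and two
transpositions suffice to carry any ordered pair of distinct indices to any
other. Hence any two of the $\pi_{jk}$ have ratio at most~$e^{2B}$. Their sum
is $\ell(n-\ell)$, so each lies within a factor $e^{2B}$ of
$\ell(n-\ell)/(n(n-1))$.

Exchanging $j$ and $k$ shows that
$\log\pi_{jk}-\log\pi_{kj}=t(\beta_j-\beta_k)$. By the mean value theorem,
$\pi_{jk}-\pi_{kj}=t(\beta_j-\beta_k)\pi^*_{jk}$ for some $\pi^*_{jk}$
between $\pi_{jk}$ and~$\pi_{kj}$. Therefore, by~\eqref{pairs},
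\[
  \frac{d}{dt}\log\E e^{tX}
   =\frac1n\sum_{j<k}(\beta_j-\beta_k)(\pi_{jk}-\pi_{kj})
   =\frac tn\sum_{j<k}(\beta_j-\beta_k)^2\,\pi^*_{jk}.
\]
Now use $\sum_{j<k}(\beta_j-\beta_k)^2=n\sum_j\beta_j^2$ and integrate
over $0\le t\le1$.
\end{proof}

\subsection{Proof of the dense theorem (Theorem~\ref{densetheorem})}

Fix $\hat a$ with $a<\hat a<\frac12-b$. Choose $\eps\le\eps_0(\hat a,b)$
small enough that each of the finitely many terms $\OO(n^{-1/2})$ below is
$O(n^{-b})$. The hypotheses give $1/v=O(\log n)$, so $\rho$, $\xi$ and
$\zeta$ are $\OO(1)$.

Let $\abs W=\ell$, with $S-D\ell$ even. The entries of $\dvec^W$ and their
average are within $2$ of those of~$\dvec$. So Theorem~\ref{densenum}, with
constants $\hat a$ and $b$, applies to~$\dvec^W$. Its error term is uniform in
$W$, since we may take the worst $W$ for each~$n$. We estimate the three
factors in that theorem, using primes for the parameters of~$\dvec^W$.

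First, $\lambda'=\mu+D(\mu-p)/(n-1)$, and Taylor's theorem gives
\[
  \lambda'\log\frac{\lambda'}\mu+(1-\lambda')\log\frac{1-\lambda'}{1-\mu}
   =\frac{(\lambda'-\mu)^2}{2v}+\OO(n^{-3}).
\]
Since $n(n-1)\lambda'=\mu nM-D\ell$ and
$n(n-1)(1-\lambda')=(1-\mu)nM-D(n-\ell)$, it follows that
\begin{equation}\label{factor1}
  \bigl((\lambda')^{\lambda'}(1-\lambda')^{1-\lambda'}\bigr)^{\binom n2}
  =\frac{\bigl(\mu^\mu(1-\mu)^{1-\mu}\bigr)^{nM/2}}
        {\mu^{D\ell/2}(1-\mu)^{D(n-\ell)/2}}\,
   \exp\biggl(\frac{D^2\zeta}4+\OO(n^{-1})\biggr).
\end{equation}

Second, $R'=R+\OO(n^{3/2})$, so the exponential factor in
Theorem~\ref{densenum} is
\begin{equation}\label{factor2}
  \exp\bigl(\tfrac14-\tfrac14\rho^2+O(n^{-b})\bigr).
\end{equation}

Third, put $x_j=(d_j-d)/M=\OO(n^{-1/2})$. Then
\begin{align*}
  \binom{n-1}{d_j-D}\bigg/\binom M{d_j}&=\frac{[d_j]_D}{[M]_D}
   =(\mu+x_j)^D\exp\biggl(-\frac{(D-1)(1-\mu)}{\mu n}+\OO(n^{-3/2})\biggr),\\
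  \binom{n-1}{d_j}\bigg/\binom M{d_j}&=\frac{[M-d_j]_D}{[M]_D}
   =(1-\mu-x_j)^D\exp\biggl(-\frac{(D-1)\mu}{(1-\mu)n}+\OO(n^{-3/2})\biggr).
\end{align*}
Use the first line for $j\in W$ and the second for $j\notin W$. In view of
the identity
\begin{equation}\label{identity}
  p\,\frac{1-\mu}\mu+(1-p)\,\frac\mu{1-\mu}=\xi+\zeta,
\end{equation}
the product of these $n$ ratios is
\begin{equation}\label{factor3}
  \mu^{D\ell}(1-\mu)^{D(n-\ell)}
   \exp\bigl(X-(D-1)(\xi+\zeta)+\OO(n^{-1/2})\bigr),
\end{equation}
where
\[
  X=D\sum_{j\in W}\log\Bigl(1+\frac{x_j}\mu\Bigr)
   +D\sum_{j\notin W}\log\Bigl(1-\frac{x_j}{1-\mu}\Bigr).
\]

Now let $W$ be a uniformly random $\ell$-set. We have $\sum_jx_j=0$ and
$\sum_jx_j^2=v\rho+\OO(n^{-1})$. Expanding the logarithms and
using~\eqref{identity} again gives
\[
  \E X=-\tfrac12D\rho(\xi+\zeta)+\OO(n^{-1/2}).
\]
Also $X$ has the form required in Lemma~\ref{subsets}, with
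$\beta_j=Dx_j/v+\OO(n^{-1})$. Here $B=\OO(n^{-1/2})$ and
$\sum_j(\beta_j-\bar\beta)^2=D^2\rho/v+\OO(n^{-1/2})$, so
\[
  \log\E e^X=-\tfrac12D\rho(\xi+\zeta)+\tfrac12D^2\rho\xi+\OO(n^{-1/2}).
\]
Substituting \eqref{factor1}, \eqref{factor2} and \eqref{factor3}
into~\eqref{start}, we obtain \eqref{denseell} with
\[
  \tfrac14-\tfrac14\rho^2+\tfrac14D^2\zeta
   -\bigl(D-1+\tfrac12D\rho\bigr)(\xi+\zeta)+\tfrac12D^2\rho\xi
\]
in place of $Q_D(\ell)$. For $D=1$ this is $Q_1(\ell)$. For $D=2$ it is
$\frac14-\frac14\rho^2-\xi+\rho(\xi-\zeta)$, which equals $Q_2(\ell)$ because
$\xi=1+(1-2\mu)(p-\mu)/v-\zeta$. This proves~\eqref{denseell}.

To sum over $\ell$, let $Y$ be binomial with parameters $n$ and
$q=\bar\ell/n$, and let $I$ be the indicator of the event that $S-DY$ is
even. By~\eqref{denseell},
\[
  G_D(\dvec)=A\bigl(\mu^{D/2}+(1-\mu)^{D/2}\bigr)^n\,
     e^{O(n^{-b})}\,\E\bigl(Ie^{Q_D(Y)}\bigr).
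\]
Put $U=\abs{Y-\bar\ell}/\sqrt n$. The inequality $e^x\le1+x+x^2$ for
$\abs x\le1$, applied to each of the $n$ trials, gives
$\E e^{\pm(Y-\bar\ell)/\sqrt n}\le(1+1/n)^n$. Hence $\E e^U\le2e$.
The derivative of $Q_D$ is $\OO(n^{-1})$ on $[0,n]$, so
$\abs{Q_D(Y)-Q_D(\bar\ell)}\le tU$ for some nonrandom $t=\OO(n^{-1/2})$.
For large $n$ we have $t\le1$, and then convexity gives
\[
  \E\bigl|e^{Q_D(Y)-Q_D(\bar\ell)}-1\bigr|\le\E(e^{tU}-1)\le t\,\E e^U=O(n^{-b}).
\]
Finally, $I=1$ if $D=2$ and $S$ is even. If $D=1$ then
$\E I=\frac12\pm\frac12(1-2q)^n=\frac12+O(n^{-1})$, since
$\min\{q,1-q\}=\Omega(1/\log n)$. In both cases
$\E\bigl(Ie^{Q_D(Y)}\bigr)=\bigl(D/2+O(n^{-b})\bigr)e^{Q_D(\bar\ell)}$,
and \eqref{densetotal} follows.\qed

\section{The sparse case}\label{s:sparse}

In this section the hypotheses of Theorem~\ref{sparsetheorem} are in force,
$S$ is large, and $S$ is even if $D=2$. We write
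\[
  \Delta=\dmax,\quad r=\sqrt S,\quad \eta=\frac{\Delta^3}S,\quad
  \sigma=\frac{S_2}S,\quad \tau=\frac{S_3}S,\quad h=\Bigl(\frac Se\Bigr)^{S/2}.
\]
Note that $\sigma\le\Delta=o(r)$, $\tau\le\Delta^2$ and $1/S\le\eta=o(1)$.
Only subsets $W$ of $V=\{j:d_j\ge D\}$ contribute to~\eqref{start}, and
$D\abs V\le S$.

\subsection{Two estimates}

The first estimate is a version of \cite[Lemma~3.4]{GM}, with the same
coefficients
\[
  \gamma_j=\frac{D(1+\sigma)(2d_j-\sigma-D-1)}{2S}=O(\Delta^2/S).
\]
Let $L=50\Delta r$, so that $L=o(S)$ and $\Delta^2=o(L)$.

\begin{lemma}\label{linear}
Uniformly for $W\subseteq V$ with $\abs W=\ell\le L$,
\[
  \Phi(\dvec^W)=\Phi(\dvec)+\sum_{j\in W}\gamma_j+O(\ell\eta/r).
\]
\end{lemma}

\begin{proof}
We have
\[
  \Phi(\dvec)=-\frac\sigma2-\frac{\sigma^2}4
    +\frac1S\biggl(-\frac{\sigma^2\tau}2+\frac{\sigma^4}4+\frac{\tau^2}6\biggr).
\]
The parameters of $\dvec^W$, marked by primes, satisfy $S'=S-D\ell$,
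\[
  \sigma'-\sigma=\frac D{S'}\sum_{j\in W}(\sigma+D+1-2d_j)=O(\Delta\ell/S),
  \qquad \tau'-\tau=O(\Delta^2\ell/S).
\]
So the last term of $\Phi$ changes by $O(\Delta^4\ell/S^2)$, while the first
two terms together change by
\[
  -\frac{1+\sigma}2(\sigma'-\sigma)-\frac{(\sigma'-\sigma)^2}4
   =\sum_{j\in W}\gamma_j+O(\Delta^2\ell^2/S^2).
\]
Both errors are $O(\ell\eta/r)$, because $\Delta\le r$ and $\ell\le50\Delta r$.
\end{proof}

Let $Z$ be a standard normal variable and let $m_k=\E Z^k$ for $k\ge0$.
This is the number of perfect matchings of $k$ points: it is
$k!/((k/2)!\,2^{k/2})$ for even $k$, and zero for odd~$k$.
For a real constant~$K$, define
\[
  w_j=[d_j]_D\exp(\gamma_j+K\eta/r),\qquad
  T(K)=\sum_{W\subseteq V}m_{S-D\abs W}\prod_{j\in W}w_j .
\]
The term $K\eta/r$ is there to absorb the error in Lemma~\ref{linear}.
Observe that
\begin{equation}\label{wbound}
  w_j=[d_j]_D\bigl(1+O(\Delta^2/S)\bigr),\qquad \sum_jw_j\le2r^{D+1}.
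\end{equation}

\begin{lemma}\label{gauss}
For each fixed $K$,
\[
  T(K)=\begin{cases}
   \displaystyle\frac h{\sqrt2}\exp\biggl(r-\frac14-\frac\sigma2
     +\frac1r\Bigl(\frac7{24}+\sigma+\frac\tau3+\frac{\sigma^2}2\Bigr)
     +O(\eta)\biggr)&\text{if $D=1$},\\[2.5ex]
   \sqrt2\,h\exp\bigl(\sigma+O(\eta)\bigr)&\text{if $D=2$}.
  \end{cases}
\]
\end{lemma}

\begin{proof}
The function $F(x)=x^S\prod_{j\in V}(1+w_jx^{-D})$ is a polynomial with
nonnegative coefficients, and expanding the product shows that
\begin{equation}\label{integral}
  T(K)=\E F(Z)=\frac1{\sqrt{2\pi}}\int_{-\infty}^\infty F(x)\,e^{-x^2/2}\,dx .
\end{equation}
We apply Laplace's method, beginning with the range $x=r+y\ge r/2$.
All expansions below are uniform over this whole range. First,
\begin{equation}\label{kernel}
  \log\bigl(x^Se^{-x^2/2}/h\bigr)=S\log\Bigl(1+\frac yr\Bigr)-ry-\frac{y^2}2
   =-y^2+\frac{y^3}{3r}+O(y^4/S),
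\end{equation}
and the middle expression is at most $-y^2/2$ for every $x>0$.

Next consider $f(x)=\sum_j\log(1+w_jx^{-D})$. For $D=1$, we have
$\sum_jd_j\gamma_j=\frac12\sigma(1+\sigma)$, and so
\begin{align*}
  \sum_jw_j&=S+\tfrac12\sigma(1+\sigma)+O(\eta r), &
  \sum_jw_j^2&=S(1+\sigma)+O(\eta r^2),\\
  \sum_jw_j^3&=S(1+3\sigma+\tau)+O(\eta r^3), &
  \sum_jw_j^4&=O(\eta r^4).
\end{align*}
For $D=2$, we have $\sum_jw_j=S\sigma+O(\eta r^2)$ and
$\sum_jw_j^2=O(\eta r^4)$. Expanding the logarithms in $f$, and then the
powers of $1/(r+y)$, we find that
\begin{equation}\label{fexpand}
  f(r+y)=C+O\bigl(\eta(1+y^4)\bigr)+
  \begin{cases}
    -y+\bigl((1+\sigma)y+y^2\bigr)/r&\text{if $D=1$},\\
    -2\sigma y/r&\text{if $D=2$},
  \end{cases}
\end{equation}
where
\[
  C=r-\frac{1+\sigma}2+\frac{\sigma(1+\sigma)}{2r}+\frac{1+3\sigma+\tau}{3r}
  \quad\text{if $D=1$},\qquad C=\sigma\quad\text{if $D=2$}.
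\]

Define $g(y)$ by $F(x)e^{-x^2/2}=he^{C+g(y)}$, and put $\kappa=2-D$ and
$g_0(y)=-y^2-\kappa y$. By \eqref{kernel} and~\eqref{fexpand},
\[
  g(y)=g_0(y)+\frac{u(y)}r+O\bigl(\eta(1+y^4)\bigr),\qquad
  u(y)=\begin{cases}
    (1+\sigma)y+y^2+y^3/3&\text{if $D=1$},\\
    -2\sigma y+y^3/3&\text{if $D=2$}.
  \end{cases}
\]
In particular $(g-g_0)^2=O(\eta(1+y^8))$. Also $f'(x)=O(1)$ for $x\ge r/2$,
by~\eqref{wbound}, and $f(r)=C+O(\eta)$. So both $g(y)$ and $g_0(y)$ are at
most $-y^2/2+O(1+\abs y)$. Since
$\abs{e^g-e^{g_0}(1+g-g_0)}\le(g-g_0)^2\max\{e^g,e^{g_0}\}$, we conclude that
\[
  e^{g(y)}=e^{g_0(y)}\bigl(1+u(y)/r\bigr)
     +O\bigl(\eta(1+y^8)\,e^{-y^2/2+O(\abs y)}\bigr).
\]
The error term integrates to $O(\eta)$. The integral of the main term can be
extended from $y\ge-r/2$ to the whole line at a cost of $e^{-\Omega(S)}$.

Now $e^{g_0}$ is $\sqrt\pi\,e^{\kappa^2/4}$ times the normal density with
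mean $-\kappa/2$ and variance~$\frac12$. Let $\bar u$ be the mean of $u$
under that density. For $D=2$, symmetry gives $\bar u=0$. For $D=1$, the first
three moments are $-\frac12$, $\frac34$ and $-\frac78$, so
$\bar u=-\frac\sigma2-\frac1{24}$. As $(\bar u/r)^2=O(\eta)$, the range
$x\ge r/2$ contributes
\begin{equation}\label{right}
  \frac h{\sqrt2}\exp\biggl(C+\frac{\kappa^2}4+\frac{\bar u}r+O(\eta)\biggr)
\end{equation}
to~\eqref{integral}. This is the value claimed in the lemma when $D=1$, and
half of it when $D=2$.

For $\abs x\le r/2$, \eqref{wbound} gives
$\abs{F(x)}\le F(r/2)\le h(\sqrt e/2)^Se^{O(r)}=he^{-\Omega(S)}$, which is
negligible. It remains to treat $x\le-r/2$. If $D=2$ then $F$ is even, so
this range contributes a second copy of~\eqref{right}. If $D=1$ then
$0\le1+w_j/x\le1$, so $\abs{F(x)}\le\abs x^S$. By the bound
following~\eqref{kernel}, the contribution is then $O(h)$. This is $O(\eta)$
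times~\eqref{right}, because $C\ge r-\Delta$.
\end{proof}

\subsection{Proof of the sparse theorem (Theorem~\ref{sparsetheorem})}

Let $W\subseteq V$ and $\ell=\abs W$. In the pairing
model~\cite{BC,Bollobas}, vertex $j$ is given $d^W_j$ points, and each simple
graph with degrees $\dvec^W$ arises from exactly $\prod_jd^W_j!$ of the
$m_{S-D\ell}$ perfect matchings of the points. Hence
$G(\dvec^W)\prod_jd_j^W!=m_{S-D\ell}P_W$ with $0\le P_W\le1$, and
\eqref{start} yields
\begin{equation}\label{exact}
  G_D(\dvec)\prod_{j=1}^nd_j!
   =\sum_{W\subseteq V}m_{S-D\abs W}\,P_W\prod_{j\in W}[d_j]_D .
\end{equation}

Suppose that $\ell\le L$ and $S-D\ell$ is even. Then $S-D\ell\sim S$, so
Theorem~\ref{sparsenum} applies to~$\dvec^W$. Together with
Lemma~\ref{linear}, it gives
\[
  P_W=\exp\biggl(\Phi(\dvec)+O(\eta)+\sum_{j\in W}\bigl(\gamma_j+O(\eta/r)\bigr)\biggr).
\]
So there is a constant $K>0$ such that each term of~\eqref{exact} with
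$\ell\le L$ lies between the corresponding terms of
$e^{\Phi(\dvec)-K\eta}\,T(-K)$ and $e^{\Phi(\dvec)+K\eta}\,T(K)$.
(When $S-D\ell$ is odd, all three terms vanish.)

Now suppose that $\ell>L$. Stirling's formula gives
$m_{S-D\ell}=O\bigl((S/e)^{(S-D\ell)/2}\bigr)=O\bigl(h(e/r^D)^\ell\bigr)$.
By~\eqref{wbound} and $P_W\le1$, the terms with $\abs W=\ell$ in any one of
\eqref{exact}, $T(K)$ and $T(-K)$ total at most
\[
  m_{S-D\ell}\,\frac{(2r^{D+1})^\ell}{\ell!}
   =O(h)\Bigl(\frac{2e^2r}\ell\Bigr)^{\ell}=O(he^{-\ell}),
\]
since $\ell>50r>2e^3r$. Summing over $\ell>L$, we obtain
\[
  e^{\Phi(\dvec)-K\eta}\bigl(T(-K)-O(he^{-L})\bigr)
  \le G_D(\dvec)\prod_{j=1}^nd_j!
  \le e^{\Phi(\dvec)+K\eta}\,T(K)+O(he^{-L}).
\]
Here $T(\pm K)=\Omega(h)$ by Lemma~\ref{gauss}, and
$\Phi(\dvec)=O(\Delta^2)=o(L)$. The terms $O(he^{-L})$ therefore cause a
relative error of $O(e^{-L/2})=O(\eta)$. Lemma~\ref{gauss} gives the same
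estimate for $T(K)$ and $T(-K)$, and multiplying it by
$e^{\Phi(\dvec)}/\prod_jd_j!$ gives both formulae of
Theorem~\ref{sparsetheorem}.\qed

\end{document}
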